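\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hyper}{\mathbb H}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathfrak O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fG}{\mathfrak G}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}
\newcommand{\CE}{\mathcal C_E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

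\title[$n$-regular quadratic forms over totally real fields]{A universality theorem for positive definite $n$-regular quadratic forms over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite quadratic lattice over a totally real field is called $n$-regular if it satisfies the local-global principle for representations of lattices of rank $n$. Let $d$ be the degree and $\delta$ the root discriminant of the field. We show that if $n \geq 2$ and $n\delta$ exceeds an absolute constant, then every $n$-regular lattice of rank at least 5 represents all lattices of rank $n$ allowed by its scale and norm group, and every strictly $n$-regular one represents them primitively. The logarithm of the least rank of such a lattice has order $dn^2\log(n\delta)$. This extends a theorem of Oh (2007) from $\Q$ to all totally real fields, with a threshold for $n$ that is independent of the field and drops to 2 when $\delta$ is large.
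\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The representation problem asks which quadratic forms can be obtained from a given one by a linear substitution. Over a number field, the Hasse-Minkowski theorem reduces the question to the completions. Over the ring of integers it does not, and one would like to know the forms for which the local conditions are nevertheless sufficient. A form is {\em $n$-regular} if they are sufficient for the representation of every form in $n$ variables, and {\em strictly $n$-regular} if the same is true of primitive representations. There are two obvious sources of $n$-regular forms: those of class number one, and the {\em $n$-universal} ones, which represent all positive definite integral forms in $n$ variables.

The subject goes back to Dickson \cite{D}. Over $\Z$ there are, up to similarity, only finitely many positive definite forms of each of the following kinds: 1-regular ternary forms (Watson \cite{W54}), 2-regular quaternary forms (Earnest \cite{E94}), strictly 1-regular quaternary forms (Earnest-Kim-Meyer \cite{EKM}), and, for each $n \geq 2$, $n$-regular forms in $n+3$ variables (Chan-Oh \cite{CO03}) and strictly $n$-regular forms in $n+4$ variables (Chan-Marino \cite{CM}). For large $n$, Oh \cite{Oh07} found the reason for this scarcity. He showed that when $n \geq 27$, every primitive $n$-regular form, in any number of variables, is $n$-universal or is even and represents all even forms in $n$ variables. He deduced an exponential lower bound for its rank.

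Much less is known over other totally real fields. Pfeuffer \cite{Pf} proved that only finitely many of them carry a definite form of class number one in three or more variables. Chan-Icaza \cite{CI} extended Watson's theorem to each fixed field. Recently Kala-Park \cite{KP} obtained the first nonexistence results in large rank. Assuming the Generalized Riemann Hypothesis and a conjecture on class numbers, they showed that the real quadratic fields admitting a regular lattice of a given rank $m \geq 4$ have density zero. In this paper we characterize the $n$-regular and the strictly $n$-regular lattices of rank at least 5, for $n \geq 2$, as soon as either $n$ or the root discriminant of the field is large. The results are unconditional and uniform in the degree.

Let $F$ be a totally real field of degree $d$, with ring of integers $\oo$, discriminant $\Delta$, and root discriminant $\delta = \Delta^{1/d}$. By a {\em lattice} we mean a finitely generated $\oo$-module, not necessarily free or integral, on a totally positive definite quadratic space over $F$. The quadratic map is $Q(x) = B(x,x)$, and the scale $\s(L)$ is the fractional ideal generated by $B(L,L)$. A lattice $L$ of rank at least $n$ is (strictly) $n$-regular if it (primitively) represents every lattice of rank $n$ which is (primitively) represented by its genus. Any lattice $N$ represented by $L$ satisfies
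\begin{equation} \label{trivial}
\s(N) \subseteq \s(L) \quad \mbox{ and } \quad Q(N) \subseteq Q(L) + 2\s(L).
\end{equation}
The set $Q(L) + 2\s(L)$ is the norm group of $L$. When $F = \Q$ and $\s(L) = \Z$, conditions \eqref{trivial} say only that $N$ is integral, and that $N$ is even if $L$ is. Our main result is the following.

\begin{thm} \label{mainthm}
There is an absolute, effectively computable constant $C$ with the following property. Let $F$ be a totally real field, let $n \geq 2$, and suppose that $n\delta \geq C$. Then a lattice $L$ of rank at least $\max\{n,5\}$ is $n$-regular if and only if it represents every lattice $N$ of rank $n$ satisfying \eqref{trivial}. It is strictly $n$-regular if and only if it primitively represents every such $N$.
\end{thm}

Since $\delta \geq 1$, Oh's theorem holds over every totally real field with one and the same threshold for $n$. In each degree, it holds for all $n \geq 2$ over all but finitely many fields. In the same range we also locate the rank at which finiteness theorems like those of \cite{CO03, CM} cease to hold.

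\begin{thm} \label{rankthm}
There is an absolute constant $c_0 > 0$ such that the following hold whenever $n \geq 2$ and $n\delta \geq C$.
\begin{enumerate}
\item[(a)] An $n$-regular lattice of rank $m \geq 5$ has $m \geq \max\{2n+3,\, (n\delta)^{c_0dn^2}\}$.
\item[(b)] For every $m \geq (n\delta)^{50dn^2}$, there are infinitely many similarity classes of strictly $n$-regular lattices of rank $m$.
\end{enumerate}
\end{thm}

In particular, for $n \geq 2$, an $n$-regular lattice of rank $n+3$ or $n+4$ can exist only if $n\delta < C$, and thus for only finitely many pairs $(F,n)$ in each degree. For $n \geq C$, only finitely many totally real fields, of all degrees together, admit an $n$-regular lattice of a given rank. For $n$-universal lattices over a fixed field, an asymptotic formula for the logarithm of the least rank was obtained by Park-Visser-Yatsyna-Yoon \cite{PVYY}.

Some hypothesis on $n\delta$ is necessary: over $\Z$, the sum of eight squares has class number one but does not represent $E_6$. Theorem \ref{rankthm}(a) has no analogue for the representation of elements, since infinitely many real quadratic fields admit universal octonary forms \cite{Kim}. We do not decide whether the conclusion of Theorem \ref{mainthm} fails for only finitely many pairs $(F,n)$ with $n \geq 2$; the case left open is that of small $n$ and fields of large degree with bounded root discriminant.

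Our notation for lattices follows \cite{OM}. The norm and the volume of $L$ are $\n(L)$ and $\fv(L)$, so that $2\s(L) \subseteq \n(L) \subseteq \s(L)$. A lattice $N$ is (primitively) represented by $\gen(L)$ if and only if $N_\p$ is (primitively) represented by $L_\p$ for every prime ideal $\p$; see \cite[102:5]{OM} and its proof. For a fractional ideal $\fa$, we write $\Hyper(\fa)$ for the binary $\oo_\p$-lattice with quadratic form $\nu xy$, where $\nu$ generates $\fa_\p$. It is $\frac12\fa_\p$-modular. The rank of the leading Jordan component of $L_\p$ is denoted by $r_\p(L)$. This is the largest rank of an $\s(L)_\p$-modular sublattice of $L_\p$, and every such sublattice splits $L_\p$ \cite[82:15]{OM}. We put
$$r(L) = \min_\p r_\p(L).$$
The absolute norms of $\fa$ and of $\alpha \in F$ are $|\fa|$ and $|\alpha|$, and $\preceq$, $\prec$ denote inequalities that hold at every real place. We write $X \lesssim Y$ if $X \leq A^d Y$ for an absolute constant $A$, and $X \lesssim_\eps Y$ if $A$ may depend on $\eps$. Thus $\Delta \lesssim 1$ means that $\delta$ is absolutely bounded. All constants are effective.

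Both theorems come from a lower bound for $r(L)$, which we obtain by forcing sublattices of $L$ to be orthogonal. Watson transformations play their usual role, but they do not simplify the local structure of $L$ far enough. The main new tool is Lemma \ref{key}, which produces test lattices on which the orthogonal projection of $L$ has controlled denominators, however degenerate $L$ may be. When $\delta$ is large we use binary test lattices, and compare the number of possible projections of a short vector with the class number of a CM field (Sections \ref{binary} and \ref{largedelta}). When $n$ is large we use modular lattices without short vectors (Section \ref{largen}).

\section{Preliminaries} \label{prelim}

The first lemma is the analogue of \cite[Lemma 2.1]{CM}. We will use it without comment.

\begin{lem} \label{descent}
An $n$-regular or strictly $n$-regular lattice is $k$-regular for every $k \leq n$.
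\end{lem}
\begin{proof}
A sublattice of rank $k$ of a lattice $L' \in \gen(L)$ is contained in a primitive sublattice of $L'$ of rank $n$, and the latter is represented by $L$.
\end{proof}

\begin{rmk}
A sublattice $N \subseteq L'$ of rank $n-1$ lies in infinitely many nonisometric free sublattices $N \perp \fb v$ of $L'$. So a lattice which satisfies the local-global principle for all but finitely many {\em free} lattices of rank $n$ is $(n-1)$-regular, and for $n \geq 3$ our theorems apply to it with $n-1$ in place of $n$.
\end{rmk}

\begin{lem} \label{local}
\begin{enumerate}
\item[(a)] The orthogonal sum $\Hyper(\fa)^k$ primitively represents every $\oo_\p$-lattice of rank at most $k$ whose norm is contained in $\fa_\p$.
\item[(b)] If $r(L) \geq 2k+3$, then $\gen(L)$ primitively represents every lattice $N$ of rank $k$ satisfying \eqref{trivial}.
\item[(c)] Every lattice $N$ represented by $\gen(L)$ satisfies \eqref{trivial}.
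\end{enumerate}
\end{lem}
\begin{proof}
(a) The form $\nu\sum_{i \leq j} c_{ij}t_it_j$ is obtained from $\nu \sum x_iy_i$ by the primitive substitution $x_i = t_i$, $y_i = \sum_{j \geq i} c_{ij}t_j$. This applies to degenerate forms as well.

(b) Put $\s = \s(L)$. A unimodular $\oo_\p$-lattice of rank at least 5 is split by a hyperbolic plane \cite[92:1, 93:18]{OM}, so $L_\p \cong \Hyper(2\s)^k \perp L_1$. By \eqref{trivial} we can map a basis of $N_\p$ to vectors of $L_1$ having the same values of $Q$ modulo $2\s_\p$. Let $f : N_\p \to L_1$ be the resulting linear map. Then $Q - Q\circ f$ takes its values in $2\s_\p$, and so is primitively represented by $\Hyper(2\s)^k$. The sum of this representation and $f$ is a primitive representation of $N_\p$.

(c) The condition on the scale is local. Given $x \in N$, choose $y \in L$ which at each dyadic prime is close to a vector of $L_\p$ of value $Q(x)$. Then $Q(x) - Q(y) \in 2\s(L)$.
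\end{proof}

The next lemma is a variant of a theorem of Chalk \cite{Ch}, proved by the method of Macbeath \cite{Mac}.

\begin{lem} \label{chalk}
Let $X$ be a coset in $F$ of a fractional ideal $\fa$, or such a coset with one coset of $\p\fa$ removed. Then $X$ contains an element $\alpha \succ 0$ such that
\begin{enumerate}
\item[(a)] $|\alpha| \leq 2^d \Delta^{1/2}|\fa|$;
\item[(b)] each coset of $\fa$ in $F$ contains at most $3^d$ elements $\beta$ with $0 \preceq \beta \preceq \alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be a totally positive element of $X$ of least norm. Suppose that $0 \neq y \in \fa$ and $-\alpha \prec 2y \prec \alpha$. The function $t \mapsto \sum_v \log(\alpha_v + ty_v)$, where $v$ runs over the real places, is strictly concave on $[-2,2]$. After changing the sign of $y$ if necessary, it is strictly decreasing on $[0,2]$. Hence $\alpha + y$ and $\alpha + 2y$ both lie in the removed coset. Then so does $\alpha$, which is absurd. So there is no such $y$. Minkowski's convex body theorem now gives (a), and cutting each interval $[0,\alpha_v]$ into three equal parts gives (b).
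\end{proof}

Let $\tau(\fb)$ be the number of divisors of an integral ideal $\fb$. As at most $d$ primes lie above each rational prime, the usual proof of the divisor bound gives
\begin{equation} \label{divisor}
\tau(\fb) \lesssim_\eps |\fb|^\eps.
\end{equation}

\section{Watson Transformations and test lattices} \label{watson}

We say that $L$ is {\em reduced at $\q$} if $L_\q$ contains $\Hyper(\n(L))$. In this case $Q(L_\q) = \n(L)_\q$ and $r_\q(L) \geq 2$. The following lemma uses Watson's transformations in the form given in \cite{CI}; compare \cite[Theorem 2.5]{CO03} and \cite[Theorem 1.1]{KP}.

\begin{lem} \label{reduce}
Let $L$ be an $n$-regular lattice of rank at least $5$ and let $\p$ be a prime. There is an $n$-regular lattice $L'$ on $FL$ which is reduced at every $\q \neq \p$ and has $L'_\p = L_\p$.
\end{lem}
\begin{proof}
The lattice $L$ is reduced at almost all primes. Suppose that it is not reduced at $\q \neq \p$, and put $\n = \n(L)$. If $x \in L_\q$ and $Q(x) \in \q\n_\q$, then $2B(x,L_\q) \subseteq \q\n_\q$, since otherwise $x$ would lie in a copy of $\Hyper(\n)$ by Hensel's lemma. Therefore
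$$\Psi(L) = \{x \in L : Q(x) \in \q\n\}$$
is a lattice. It agrees with $L$ away from $\q$, and its norm is contained in $\q\n$. A lattice of rank $n$ represented by $\gen(\Psi(L))$ is represented by $L$, and its image lies in $\Psi(L)$ because its norm is contained in $\q\n$. So $\Psi(L)$ is $n$-regular.

Since $L_\q$ is isotropic, it contains isotropic vectors $x,y$ with $B(x,y) \neq 0$. They survive every application of $\Psi$, so the norm cannot decrease forever. After finitely many steps the lattice is therefore reduced at $\q$. We treat the finitely many primes $\q$ in turn.
\end{proof}

\begin{cor} \label{vector}
Let $L$ be a $1$-regular lattice which is reduced at every $\q \neq \p$, and put $\n = \n(L)$. Suppose that $r_\p(L) = 1$ or that $\p$ is nondyadic. Let $\fa = 4\p\n$ if $r_\p(L) = 1$, and $\fa = \n$ otherwise. Then there is $e \in L$ such that $\alpha = Q(e)$ generates $\n_\p = \s(L)_\p$ and satisfies (a) and (b) of Lemma \ref{chalk}.
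\end{cor}
\begin{proof}
If the leading component of $L_\p$ is $\langle a \rangle$, let $X$ be a coset of $\fa$ in $\n$ whose elements are congruent to $a$ modulo $\fa_\p$. Otherwise let $X = \n \setminus \p\n$. Every element of $X$ is represented by $L_\p$, by \cite[63:1]{OM} or \cite[92:1b]{OM} respectively, and also by $L_\q$ for $\q \neq \p$. Now apply Lemma \ref{chalk}.
\end{proof}

A reduced lattice may still have a leading component of rank 2, followed by components of arbitrarily small scale. The next lemma overcomes this. Its proof is a local descent by reflections, in the spirit of the Davenport-Cassels lemma \cite[Chapter IV, Appendix]{Se}. Representations are always extended linearly to the underlying spaces.

\begin{lem} \label{key}
Let $\Lambda$ and $J \perp M$ be $\oo_\q$-lattices, where $J = 0$ is allowed. Suppose that $\Lambda$ represents $J$ and that $F_\q\Lambda$ represents $F_\q(J \perp M)$. Let $M^*$ be a sublattice of least index in $M$ such that $\Lambda$ represents $J \perp M^*$. Then every representation $\sigma : J \perp M^* \to \Lambda$ satisfies
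$$2B(\sigma M, \Lambda') \subseteq \n(M) + \n(\Lambda'),$$
where $\Lambda'$ is the orthogonal complement of $\sigma J$ in $\Lambda$.
\end{lem}
\begin{proof}
By Witt's theorem a representation of $J$ extends to $F_\q(J \perp M)$, so $M^*$ exists and has finite index. Identify $J \perp M$ with its image under $\sigma$, and scale the form so that $\n(M) + \n(\Lambda') = \oo_\q$. Let $\pi$ be a uniformizer.

If the assertion fails, there are $w \in \Lambda'$ and $y \in M$ with $2B(M,w) = \pi^{-1}\oo_\q$ and $2B(y,w) = \pi^{-1}$. Put
$$M_0 = \{x \in M : 2B(x,w) \in \oo_\q\}.$$
Since $M^* \subseteq \Lambda'$, we have $M^* \subseteq M_0 \subsetneq M$. The vector $u = y+w$ is orthogonal to $J$, and $\pi Q(u) \equiv 1 \bmod \pi$. Let $\psi$ be the reflection in $u$. For $x \in M$ we have
$$\psi(x) = (x - \kappa y) - \kappa w, \qquad \kappa = \frac{2B(x,u)}{Q(u)} \equiv 2\pi B(x,w) \mod \pi.$$
Thus $\kappa \in \oo_\q$ and $x - \kappa y \in M_0$, so that $\psi(M) \subseteq M_0 + \Lambda$. The index of $M^{**} = \{x \in M : \psi(x) \in \Lambda\}$ in $M$ is therefore at most
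$$[M_0 + \Lambda : \Lambda] \leq [M_0 : M^*] < [M : M^*].$$
But $\psi$ maps $J \perp M^{**}$ into $\Lambda$. This contradicts the choice of $M^*$.
\end{proof}

\section{Binary genera with many classes} \label{binary}

Let $E$ be a totally imaginary quadratic extension of $F$, with ring of integers $\OO$. We denote by $\CE$ the group of ideal classes of $E$ which contain an ideal of the form $\mathfrak B\overline{\mathfrak B}{}^{-1}$.

\begin{lem} \label{field}
Let $\p$ be a prime, let $i \in \{0,1\}$, and put $D = \Delta|\p|^i$. Let $\fl \neq \p$ be a prime dividing $15$. Suppose that a square class of units is prescribed at each of some primes which divide $30$ but not $\fl\p^i$. Then there is a totally positive $\gamma \in \oo$ in these square classes, with $\ord_\p \gamma = i$ and $\ord_\fl \gamma = 1$, which has the following properties. If $E = F(\sqrt{-\gamma})$ and $\fj$ is the product of the primes $\q \neq \p$ with $\ord_\q\gamma$ odd, then
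\begin{enumerate}
\item[(a)] $|\fj| \lesssim \Delta^{1/2}$;
\item[(b)] $\#\CE \gtrsim |\fj|\, D^{1/5}$;
\item[(c)] when $i = 0$, each coset of $\oo$ in $F$ contains $\lesssim 1$ elements $\beta$ with $0 \preceq \beta \preceq \gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
There are two square classes of uniformizers at $\fl$. Either of them, together with the other conditions at the primes dividing 30, can be imposed by a congruence modulo 1800. If $\p \mid 30$, we apply Lemma \ref{chalk} to this coset of $1800\oo$. If not, we apply it to the corresponding coset of $1800\p^i$ in $\p^i$, with the elements of $\p^{i+1}$ removed. This gives two candidates $\gamma_1,\gamma_2$ of norm $\lesssim \Delta^{1/2}|\p|^i$. Both satisfy (a) and (c), and they define different fields $E_1, E_2$. We show, by Landau's device, that one of them satisfies (b).

Let $\chi_1,\chi_2$ be the associated quadratic characters, let $K = E_1E_2$, and let $\mathcal L$ be the logarithm of the absolute discriminant of $K$. The conductor-discriminant formula gives $e^{\mathcal L} \lesssim D^8$. By \cite[Lemma 3]{St} and its proof, $\zeta_K$ has at most one zero, counted with multiplicity, within distance $1/(4\mathcal L)$ of 1, and its nontrivial zeros satisfy
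\begin{equation} \label{stark}
\sum_\rho \operatorname{Re}\frac{1}{s - \rho} \leq \frac{1}{s-1} + \frac{\mathcal L}{2} \qquad (1 < s < 2).
\end{equation}
Since $\zeta_K(s) = \zeta_F(s)L(s,\chi_1)L(s,\chi_2)L(s,\chi_1\chi_2)$, there is $\chi \in \{\chi_1, \chi_2\}$ such that $L(s,\chi)$ has no zero in that disc. Take the corresponding $\gamma$ and $E$, and let $\fd$ be the relative discriminant. Then $\fj\p^i \mid \fd \mid 4\gamma$.

The completed function
$$\xi(s) = (\Delta|\fd|)^{s/2}\left(\pi^{-s/2}\Gamma\big(\tfrac{s+1}{2}\big)\right)^d L(s,\chi)$$
satisfies $\xi'(s)/\xi(s) = \sum \operatorname{Re}\, (s-\rho)^{-1}$ for real $s \geq 1$, the sum being over its zeros. Put $s_0 = 1 + 1/\mathcal L$. For $1 \leq s \leq s_0$ we have $|s_0 - \rho| \leq 5|s - \rho|$, so each term is at most 25 times its value at $s_0$. By \eqref{stark}, $\xi'/\xi \leq 40\mathcal L$ on $[1,2)$. Hence for $0 < \eta < 1$,
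$$L(1,\chi) \gtrsim e^{-40\eta\mathcal L}L(1+\eta,\chi) \gtrsim D^{-320\eta}\zeta(1+\eta)^{-d}.$$
That is, $L(1,\chi) \gtrsim_\eps D^{-\eps}$.

The class number formula gives $h_E/h_F \geq (2\pi)^{-d}(\Delta|\fd|)^{1/2}L(1,\chi)$. The group $\CE$ is isomorphic to the class group of $E$ modulo the classes fixed by conjugation. By Chevalley's ambiguous class number formula, there are at most $2^d\tau(\fd)h_F$ of the latter. Using \eqref{divisor} and (a), we obtain
$$\#\CE \gtrsim_\eps |\fj|^{1/2}D^{1/2-\eps} \gtrsim |\fj|\, D^{1/4 - \eps}.$$
This proves (b).
\end{proof}

\begin{lem} \label{space}
Let $E$ be as in Lemma \ref{field} and let $\fa$ be a fractional ideal of $F$. For $\q \neq \fl$, let $\nu_\q \in F_\q^\times$ be given, almost all of them units. Then there are a generator $\nu_\fl$ of $\fa_\fl$, an element $\lambda \succ 0$ of $F$, and a finite idele $z$ of $E$ such that $\lambda z_\q\bar z_\q = \nu_\q$ for all $\q$.
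\end{lem}
\begin{proof}
Since $\fl$ ramifies in $E$, we can choose $\nu_\fl$ so that the quadratic character of $E/F$ is trivial on the idele $\nu$, whose infinite components are taken to be 1. By class field theory, $\nu$ is the product of some $\lambda \in F^\times$ and the norm of an idele of $E$. The infinite components show that $\lambda \succ 0$.
\end{proof}

In this situation we use the following notation. Let $W$ be the space $E$ with $Q(x) = \lambda x\bar x$. For each $\q$, choose $\theta_\q \in F_\q\sqrt{-\gamma}$ so that $\theta_\q^2$ generates $(\fj\p^i)_\q$. Then $z_\q, \theta_\q z_\q$ is an orthogonal basis of $W_\q$, with
$$Q(z_\q) = \nu_\q, \qquad Q(\theta_\q z_\q) = -\theta_\q^2\nu_\q,$$
and for almost all $\q$ it spans $\OO_\q$. For each $c \in \CE$, fix a finite idele $g_c$ with $g_c\bar g_c = 1$ whose ideal $\fG_c$ lies in $c$. Multiplication by $g_c$ is an isometry at every prime. So for a lattice $N$ on $W$, the lattice $N^c = g_cN$ belongs to $\gen(N)$, and $\OO N^c = \fG_c\,\OO N$.

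We will use two standard facts about relative norms. The ideal $\OO N$ has relative norm $\lambda^{-1}\n(N)$, by Gauss's lemma on contents. At most $\tau(\fb)$ integral ideals of $E$ have a given relative norm $\fb$.

\section{The leading component ($\delta$ large)} \label{largedelta}

We first exclude leading components of very small rank.

\begin{prop} \label{smallr}
Let $L$ be a $2$-regular lattice of rank at least $5$, and let $\p$ be a prime.
\begin{enumerate}
\item[(a)] If $r_\p(L) = 1$, then $\Delta|\p| \lesssim 1$.
\item[(b)] If $r_\p(L) = 2$ and $\p \nmid 2$, or if $r_\p(L) = 3$ and $\p \mid 15$, then $\Delta \lesssim 1$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{reduce} we may assume that $L$ is reduced at every $\q \neq \p$. Let $J$ be a leading component of $L_\p$ and let $r$ be its rank. Take $\n, \fa, e, \alpha$ as in Corollary \ref{vector}. Put $i = 1$ if $r = 1$ and $i = 0$ otherwise. We must show that $D = \Delta|\p|^i \lesssim 1$.

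{\em The test lattices.} Choose $\fl$ and $\gamma$ as in Lemma \ref{field}. If $r = 3$, prescribe the square class of $\gamma$ at $\p$ so that $\alpha\gamma\det J$ is not a square in $F_\p$. Apply Lemma \ref{space} with each $\nu_\q$ a generator of $\n_\q$. We require that $\nu_\p = \alpha$ if $r = 1$, and that $\alpha\nu_\p\det J$ be a nonsquare if $r = 2$. Every $\nu_\q$ is then represented by $L_\q$. Since $L$ has rank at least 5, $F_\q L$ represents $W_\q$ \cite[63:21]{OM}.

For each $\q$, apply Lemma \ref{key} to $L_\q$ and $\oo_\q z_\q \perp \oo_\q\theta_\q z_\q$, and let
$$N_\q = \oo_\q z_\q \perp (\oo_\q\theta_\q z_\q)^*.$$
For almost all $\q$ this is $\OO_\q$. So the $N_\q$ define a lattice $N$ on $W$ which is represented by $\gen(L)$. Let $Y$ be the lattice on $W$ with
$$Y_\q = \tfrac14\left(\oo_\q z_\q \perp \oo_\q\theta_\q^{-1}z_\q\right), \qquad \mbox{so that} \quad \n(Y) = (16\fj\p^i)^{-1}\n.$$

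{\em The projections.} Let $c \in \CE$. By 2-regularity there is a representation $\sigma : N^c \to L$. Let $v \in W$ be the vector for which $\sigma v$ is the orthogonal projection of $e$ on $\sigma W$, and put $\beta = Q(v)$. Then $0 \preceq \beta \preceq \alpha$.

Fix $\q$. The isometry $\sigma g_c$ maps $N_\q$ into $L_\q$. Let $x$ and $y$ be the images of $z_\q$ and $\theta_\q z_\q$, and let $\Lambda'$ be the orthogonal complement of $x$ in $L_\q$. Write $e = tx + e_1$ with $B(x,e_1) = 0$. Then $2t \in \oo_\q$ and $2e_1 \in \Lambda'$. By Lemma \ref{key},
\begin{equation} \label{pairing}
4B(e,y) \in Q(y)\oo_\q + \n(\Lambda') \subseteq \n_\q.
\end{equation}
As $\sigma v = tx + (B(e,y)/Q(y))y$, it follows that $v \in Y^c$. In particular $\alpha - \beta \in \n(Y)$.

Suppose that $r = 1$ and that $\q = \p$ is nondyadic. Then $\n(\Lambda') \subseteq \p\n_\p = Q(y)\oo_\p$, so \eqref{pairing} gives the stronger conclusion
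$$\alpha - \beta = Q(e_1) - B(e,y)^2/Q(y) \in \p\n_\p.$$
If $\p$ is dyadic, then $\p^2 \mid 4$. In every case, therefore, $\alpha - \beta \in (256\,\fj)^{-1}\fa$. By Lemma \ref{chalk}(b), $\beta$ takes $\lesssim |\fj|$ values as $c$ varies.

We claim that $v \neq 0$. Otherwise $e,x,y$ are mutually orthogonal at $\q = \p$. If $r = 1$, then $\oo_\p e \perp \oo_\p x$ is an $\s(L)_\p$-modular sublattice of rank 2, which is impossible. If $r = 2$, the same sublattice is a leading component of determinant $\alpha\nu_\p$. If $r = 3$, then $J$ represents every binary $\s(L)_\p$-modular lattice, so $\theta_\p z_\p \in N_\p$ and $y \in L_\p$. Thus $e,x,y$ span a leading component whose determinant is $\alpha\gamma$ up to squares. At a nondyadic prime the leading component is unique up to isometry \cite[92:2]{OM}, so the last two cases contradict the choice of $\nu_\p$ and of $\gamma$.

{\em The count.} Since $0 \neq v \in Y^c$, the ideal $v(\fG_c\,\OO Y)^{-1}$ is integral. Its class determines $c$. Its relative norm is $\beta\,\n(Y)^{-1}$, which has absolute norm $\lesssim D^2$ by Lemma \ref{chalk}(a) and Lemma \ref{field}(a). Hence \eqref{divisor} gives $\#\CE \lesssim |\fj|D^{1/10}$. Comparing with Lemma \ref{field}(b), we find that $D \lesssim 1$.
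\end{proof}

\begin{lem} \label{plane}
Let $L$ be a lattice of scale $\s$. Suppose that $r_\q(L) \geq 2$ for all $\q$, that $r_\q(L) \geq 3$ for $\q \nmid 2$, and that $r_\q(L) \geq 4$ for $\q \mid 15$. Then there are a space $W$ as in Section \ref{binary}, with $i = 0$ and $\fj$ prime to $2$, and a lattice $N$ on $W$ which is represented by $\gen(L)$ and satisfies $\s(N) = \s$ and $\fv(N) = \s^2\fj$.
\end{lem}
\begin{proof}
At each dyadic $\q$, the leading component is an orthogonal sum of lattices of rank 1 or 2, so it contains a binary $\s_\q$-modular lattice $P_\q$. Apply Lemma \ref{field}, with $i = 0$ and any dyadic $\p$, so that $\gamma$ is a unit in the square class of $\det P_\q$ at each dyadic $\q$. For these $\q$, let $\nu_\q$ be a nonzero value of $P_\q$.

At a nondyadic $\q$, the lattice $L_\q$ contains $\langle \nu_\q \rangle \perp \Hyper(\s)$ for some generator $\nu_\q$ of $\s_\q$. At $\q = \fl$ this is true for every generator. Take $W$ from Lemma \ref{space} with $\fa = \s$. At dyadic $\q$ we have $W_\q \cong F_\q P_\q$, and we let $N_\q$ be a copy of $P_\q$. At the other primes we let $N_\q = \oo_\q z_\q \perp \oo_\q\theta_\q z_\q$.
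\end{proof}

\begin{prop} \label{delta}
There is an absolute constant $\delta_0$ such that, if $\delta \geq \delta_0$, every $2$-regular lattice $L$ of rank at least $5$ has $r(L) \geq \Delta^{1/6}$.
\end{prop}
\begin{proof}
If $\delta_0$ is large, Proposition \ref{smallr} shows that Lemma \ref{plane} applies to $L$. Let $N$ be the lattice it provides. We first note that
\begin{equation} \label{dual}
N_\q \subseteq \s N_\q^{\#} = \theta_\q^{-1}N_\q
\end{equation}
for every $\q$, where $\#$ denotes the dual lattice. Indeed, the form $B(\theta_\q^{-1}x,y)$ is alternating, and for a basis $x,y$ of $N_\q$ the element
$$B(\theta_\q^{-1}x,y)^2 = -\theta_\q^{-2}\left(Q(x)Q(y) - B(x,y)^2\right)$$
generates $\s_\q^2$. The same holds for every $N^c$.

Choose a representation $\sigma_c : N^c \to L$ for each $c \in \CE$. Fix $c$, and suppose that $\sigma_{c'}W$ is not orthogonal to $\sigma_c W$. Define the nonzero $F$-linear map $\phi : W \to W$ by
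$$B(\phi(x), x') = B(\sigma_c x, \sigma_{c'}x'),$$
and write $\phi(x) = ax + b\bar x$ with $a,b \in E$. At every real place $\phi$ is a contraction, because it comes from an orthogonal projection. Its operator norm there is the sum of the moduli of $a$ and $b$. Hence $a\bar a \preceq 1$ and $b\bar b \preceq 1$.

By \eqref{dual}, $\phi$ maps $N_\q^c$ into $\theta_\q^{-1}N_\q^{c'}$, and both lattices are stable under $\theta_\q$. The identities
$$2a\theta_\q x = \theta_\q\phi(x) + \phi(\theta_\q x), \qquad 2b\theta_\q\bar x = \theta_\q\phi(x) - \phi(\theta_\q x)$$
then show that $2aN^c$ and $2b\overline{N^c}$ are contained in $\fj^{-1}N^{c'}$. Writing $\mathfrak A = \OO N$, we see that at least one of
$$2a\,\fj\,\fG_c\fG_{c'}^{-1}, \qquad 2b\,\fj\,\overline{\fG_c\mathfrak A}\,(\fG_{c'}\mathfrak A)^{-1}$$
is a nonzero integral ideal. In either case its class determines $c'$, and its relative norm is $4\mu\fj^2$ for some $\mu \in F$ with $0 \prec \mu \preceq 1$. Since $\gamma \in \fj$, we have $\gamma\mu \in (4\fj)^{-1}$ and $0 \prec \gamma\mu \preceq \gamma$. By Lemma \ref{field}(c) there are $\lesssim |\fj|$ choices for $\mu$. By \eqref{divisor} there are thus $\lesssim_\eps |\fj|\Delta^\eps$ choices for $c'$.

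Since $\#\CE \gtrsim |\fj|\Delta^{1/5}$, a greedy selection produces $\gtrsim_\eps \Delta^{1/5 - \eps}$ mutually orthogonal sublattices $\sigma_cN^c$ of $L$. Each has scale $\s(L)$, so at any prime $\p$ the sum of their leading components is $\s(L)_\p$-modular. Therefore $r(L) \gtrsim_\eps \Delta^{1/5-\eps}$. It remains to take $\eps = 1/60$ and to enlarge $\delta_0$.
\end{proof}

\section{The leading component ($n$ large)} \label{largen}

In this section $k$ is a positive multiple of 8. The sum of $k$ squares is then hyperbolic over every $F_\q$. So for each fractional ideal $\fa$ there is a genus $\U_k(\fa)$ of lattices $U$ with $U_\q \cong \Hyper(\fa)^{k/2}$ for all $\q$. Siegel's formulas \cite{Si}, in their adelic form \cite{We}, take a simple shape for this genus. Put
$$Z(s) = \Delta^{s-1/2}\left(\frac{\Gamma(s)}{(2\pi)^s}\right)^d\zeta_F(s).$$
The mass of $\U_k(\fa)$ is
\begin{equation} \label{mass}
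\sum_U \frac{1}{\#O(U)} = Z(k/2)\, Z(2)Z(4)\cdots Z(k-2),
\end{equation}
see also \cite{GHY}. It does not depend on $\fa$, because the local orthogonal groups for different $\fa$ are conjugate under similitudes. For totally positive $\beta \in \fa$, the weighted average number of vectors $v \in U$ with $Q(v) = \beta$ is
\begin{equation} \label{average}
Z(k/2)^{-1}\sum_{\fb \mid \beta\fa^{-1}}|\fb|^{k/2-1}.
\end{equation}
Part (a) of the next lemma is the argument of Conway and Thompson \cite[Chapter II, \S 9]{MH}.

\begin{lem} \label{siegel}
\begin{enumerate}
\item[(a)] Let $T \geq 1$, and let $k$ be large in terms of $T$ alone. If $\alpha \succ 0$ and $|\alpha| \leq T^d|\fa|$, then some $U \in \U_k(\fa)$ contains no vector $v \neq 0$ with $Q(v) \preceq \alpha$.
\item[(b)] The class number of $\U_k(\fa)$ is at most $(k\delta)^{dk^2}$. It is at least $(k\delta)^{dk^2/5}$ if $k$ exceeds an absolute constant.
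\end{enumerate}
\end{lem}
\begin{proof}
(a) Cut each interval $[0,\alpha_v]$ into $\lfloor T \rfloor + 1$ equal parts. A nonzero element of $\fa$ has norm at least $|\fa|$, so there are at most $(T+1)^d$ elements $\beta \in \fa$ with $0 \prec \beta \preceq \alpha$. The sum of \eqref{average} over these $\beta$ is at most
$$\left((T+1)\,\zeta(3)\,\frac{(2\pi)^{k/2}\,T^{k/2-1}}{\Gamma(k/2)}\right)^d,$$
which is less than 1 for large $k$.

(b) By Stirling's formula, the mass \eqref{mass} lies between $(c_1k\delta)^{dk(k-1)/4}$ and $(k\delta)^{dk^2/4}$, for an absolute constant $c_1 > 0$. The finite group $O(U)$ acts faithfully on $U/3U$, by Minkowski's lemma. So $1 \leq \#O(U) \leq 3^{dk^2}$, and both bounds follow.
\end{proof}

\begin{prop} \label{nlarge}
For any $R$ and $\delta_0$ there is $n_0$ such that, if $\delta \leq \delta_0$ and $n \geq n_0$, every $n$-regular lattice $L$ has $r(L) \geq R$.
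\end{prop}
\begin{proof}
We may assume that $R \geq 4$ and $n_0 \geq 5$. In this proof the implied constants may depend on $\delta_0$, so that $\Delta \lesssim 1$. We show that $r_\p(L) \geq R$, first for all $L$ and all nondyadic $\p$, and then for dyadic $\p$. Suppose that $r_\p(L) < R$. By Lemma \ref{reduce} we may assume that $L$ is reduced at every $\q \neq \p$. Put $\s = \s(L)$ and $\n = \n(L)$.

We claim that there are a nonzero $e \in L$ and a vector $e' \in F_\p e \cap L_\p$ such that
\begin{equation} \label{short}
|Q(e)| \lesssim |\n| \quad \mbox{ and } \quad B(e', L_\p) = \s_\p.
\end{equation}
If $r_\p(L) = 1$, then $|\p| \lesssim 1$ by Proposition \ref{smallr}(a). So when $r_\p(L) = 1$ or $\p$ is nondyadic, Corollary \ref{vector} gives \eqref{short} with $e' = e$. Now let $\p$ be dyadic with $r_\p(L) \geq 2$. The nondyadic case is known at this stage, so Lemma \ref{plane} applies. It gives a binary sublattice $N \subseteq L$ such that $N_\p$ is $\s_\p$-modular and $|\fv(N)| \lesssim |\s|^2$. With the form $\operatorname{Tr}_{F/\Q} \circ\, Q$, this is a $\Z$-lattice of rank $2d$ and determinant $\Delta^2|\fv(N)|$. By Minkowski's theorem and the inequality of the means, there is a nonzero $e \in N$ with
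$$|Q(e)| \leq 2^d\Delta|\fv(N)|^{1/2} \lesssim |\s| \leq |\n|.$$
We take for $e'$ a multiple of $e$ which is primitive in $N_\p$. This proves the claim.

By Lemma \ref{siegel}(a) there are $k \geq 2R$, depending only on $R$ and $\delta_0$, and $U \in \U_k(\n)$ having no nonzero vector $u$ with $Q(u) \preceq 4Q(e)$. Take $n_0 = k+3$. Then $L$ has rank at least $k+3$, so $F_\q L$ represents $F_\q U$ for all $\q$.

By Lemma \ref{local}(a), $U_\p$ contains a copy $J$ of a leading component of $L_\p$. Let $M$ be its orthogonal complement in $U_\p$. Since $J$ is $\s_\p$-modular and $B(2U_\p,J) \subseteq \n_\p \subseteq \s_\p$, we have $2U_\p \subseteq J \perp M$. Apply Lemma \ref{key} to $L_\p$ and $J \perp M$, and for $\q \neq \p$ to $L_\q$ and $0 \perp U_\q$. For almost all $\q$ the lattice $U_\q$ is itself represented by $L_\q$. We thus obtain a sublattice of finite index in $U$ which is represented by $\gen(L)$, and hence by $L$. Let $\sigma$ be a representation.

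For $\q \neq \p$, Lemma \ref{key} gives $2B(\sigma U_\q, L_\q) \subseteq \n_\q$. At $\p$ we have
$$L_\p = \sigma J \perp \Lambda', \qquad \s(\Lambda') \subseteq \p\s_\p,$$
and the lemma gives $2B(\sigma(J \perp M), L_\p) \subseteq \n_\p$. Altogether, $4B(\sigma U, L) \subseteq \n$. Let $\sigma v$ be the orthogonal projection of $e$ on $\sigma(FU)$. Since $U$ is $\frac12\n$-modular, we get $2v \in U$. But $Q(2v) \preceq 4Q(e)$, so $v = 0$. It follows that $e' \in \Lambda'$, which contradicts \eqref{short}.
\end{proof}

Once the leading components are moderately large, they must be very large. The idea of bounding a rank by counting indecomposable modular summands is familiar from the study of $n$-universal lattices; see \cite{Oh07, PVYY}.

\begin{lem} \label{boot}
There is an absolute constant $k_0$ such that, if $k \geq k_0$ and $L$ is a $k$-regular lattice with $r(L) \geq 2k+3$, then $r(L) + 1 \geq (k\delta)^{dk^2/10^4}$.
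\end{lem}
\begin{proof}
Put $\s = \s(L)$. Every $U \in \U_k(2\s)$ is represented by $L$, by Lemma \ref{local}(b). Being $\s$-modular, it splits $L$. The decomposition of a definite lattice into indecomposable components is unique \cite[105:1]{OM}. Hence $U$ is isometric to a sum of $\s$-modular components of $L$, and $L$ has at most $r(L)$ such components.

Call a component of $U$ {\em small} if its rank $j$ is at most $k/1000$. By Lemma \ref{local}(a), such a component is represented by some lattice in $\U_{8j}(2\s)$, and so is one of its at most $8j$ components. By Lemma \ref{siegel}(b), the number of possible classes of small components of rank $j$ is at most
$$8j\,(8j\delta)^{64dj^2} \leq (k\delta)^{65dj^2}.$$
There are at most $2^k$ possibilities for the sequence of ranks $j_1, j_2, \ldots$ of the small components of $U$, and $\sum j_t^2 \leq k^2/1000$. So for large $k$ the sum of the small components lies in one of at most $(k\delta)^{dk^2/10}$ classes. There are at most 1000 other components. Therefore, by Lemma \ref{siegel}(b) again,
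$$(k\delta)^{dk^2/5} \leq (k\delta)^{dk^2/10}\,(r(L)+1)^{1000},$$
which is the assertion.
\end{proof}

\section{Proof of the Main Theorems}

\begin{prop} \label{leading}
There are absolute constants $C$ and $c_0 > 0$ such that, if $n \geq 2$ and $n\delta \geq C$, every $n$-regular lattice $L$ of rank at least $5$ satisfies
$$r(L) \geq \max\{2n+3,\, (n\delta)^{c_0dn^2}\}.$$
\end{prop}
\begin{proof}
Take $k_0$ in Lemma \ref{boot} to be a multiple of 8, so large that $k^{k^2/10^4} \geq 2k+20$ for all $k \geq k_0$. Put $R = 2k_0+3$. Take $\delta_0 \geq R^6$ in Proposition \ref{delta}, let $n_0$ be given by Proposition \ref{nlarge}, and put $C = \delta_0\max\{n_0,k_0\}$. If $n\delta \geq C$, then $\delta \geq \delta_0$ or $n \geq \max\{n_0,k_0\}$. In either case $r(L) \geq R$.

Suppose that $n < k_0$. Then $r(L) \geq R > 2n+3$. Moreover $\delta \geq \delta_0 > n$, so
$$r(L) \geq \Delta^{1/6} \geq (n\delta)^{d/12} \geq (n\delta)^{dn^2/(12k_0^2)}.$$

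Suppose that $n \geq k_0$. If $k$ is a multiple of 8 with $k_0 \leq k \leq n$ and $r(L) \geq 2k+3$, then Lemma \ref{boot} gives $r(L) \geq 2(k+8)+3$. By induction from $k_0$, the lemma applies to the largest multiple $k$ of 8 not exceeding $n$. Since $k + 8 > n$ and $k \geq n/2$, both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $L$ is $n$-regular or strictly $n$-regular, then $r(L) \geq 2n+3$ by Proposition \ref{leading}. By Lemma \ref{local}(b), every lattice of rank $n$ satisfying \eqref{trivial} is primitively represented by $\gen(L)$. It is therefore represented by $L$, and primitively so if $L$ is strictly $n$-regular. The converse implications follow from Lemma \ref{local}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthm}]
Part (a) follows from Proposition \ref{leading}, since the rank of $L$ is at least $r(L)$.

For (b), let $k = 8\lceil n/4 \rceil$, so that $2n \leq k \leq 4n$. Let $L_0$ be the orthogonal sum of a set of representatives of the classes in $\U_k(\oo)$. By Lemma \ref{siegel}(b), its rank is at most $k(k\delta)^{dk^2} < (n\delta)^{50dn^2}$. By Lemma \ref{local}(a), it primitively represents every lattice of rank $n$ whose norm is contained in $\oo$. For every positive integer $t$, the lattice $L_0 \perp \langle t, \ldots, t \rangle$ of rank $m$ has norm $\oo$, and is therefore strictly $n$-regular. These lattices have the same norm and different volumes, so no two of them are similar.
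\end{proof}

\end{document}
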